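\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\tw}[1]{{}^\tau\!#1}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[Jacquet-Langlands isogeny and a pencil of curves]
{On Jacquet-Langlands isogeny and a pencil of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x$ and $y$ be finite places of $\F_q(T)$ of degrees $1$ and $2$. We show that, after extending the constants, the Drinfeld modular curve $X_0(xy)$ and the modular curve of $\cD$-elliptic sheaves $X^{xy}$ have the same explicit equation, up to a fractional linear change of $T$. This gives a short proof of Papikian's results on the cuspidal divisor group, the component groups, and the Jacquet-Langlands isogeny for $q=2$.
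\end{abstract}

\maketitle

\section{Introduction}

Over $\Q$, the Jacobian of a Shimura curve of discriminant $N$ is isogenous to the new part of $J_0(N)$ \cite{Ri}. Ogg \cite{Ogg} predicted the kernel of such an isogeny in some cases, by comparing cuspidal divisors with component groups. Papikian \cite{Pa} carried out this comparison in the first non-trivial case over a function field. In this paper we give a simpler proof of his main results.

Let $F=\F_q(T)$, with its usual place $\infty$, and let $x$ and $y$ be finite places of degrees $1$ and $2$. Let $X_0(xy)$ be the Drinfeld modular curve of level $xy$. Let $X^{xy}$ be the modular curve of $\cD$-elliptic sheaves for the quaternion algebra ramified at $x$ and $y$. Their Jacobians $J_0(xy)$ and $J^{xy}$ have good reduction outside $x,y,\infty$.

The cusps $[\infty],[0],[x],[y]$ of $X_0(xy)$ are represented by $\infty,0,1/x,1/y\in\P^1(F)$. Their differences generate the \textit{cuspidal divisor group} $\cC\subset J_0(xy)$. Write $c_x$ and $c_y$ for the classes of $[x]-[\infty]$ and $[y]-[\infty]$, and put $\cC_0=\langle c_y\rangle$. Let $\Phi_v$ be the component group of $J_0(xy)$ at $v$, and $\phi_v:\cC\to\Phi_v$ the specialization map. The main results of \cite{Pa} are as follows.

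\begin{thm}[Papikian]\label{thmMain}\hfill
\begin{enumerate}
\item[(i)] $\cC=\langle c_x\rangle\oplus\langle c_y\rangle\cong\Z/(q+1)\Z\oplus\Z/(q^2+1)\Z$, and $\cC\subset J_0(xy)(F)$.
\item[(ii)] The component groups are cyclic, of the following orders:
$$
\begin{array}{|c|c|c|c|}
\hline
 & x & y & \infty\\ \hline
J_0(xy) & (q^2+1)(q+1) & q+1 & (q^2+1)(q+1)\\ \hline
J^{xy} & q+1 & (q^2+1)(q+1) & q+1\\ \hline
\end{array}
$$
\item[(iii)] The map $\phi_x$ has kernel $\langle c_x\rangle$ and cokernel $\Z/(q+1)\Z$. The map $\phi_y$ is surjective with kernel $\cC_0$. The map $\phi_\infty$ is bijective for even $q$, and has kernel and cokernel $\Z/2\Z$ for odd $q$.
\item[(iv)] $\cC_0$ injects into $\Phi_x$ and into $\Phi_\infty$.
\item[(v)] The component groups of $J_0(xy)/\cC_0$ and $J^{xy}$ have the same orders.
\item[(vi)] If $q=2$, there is an isogeny $J_0(xy)\to J^{xy}$ over $F$ with kernel $\cC_0$.
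\end{enumerate}
\end{thm}

Papikian conjectures that (vi) holds for every $q$. We do not prove that conjecture.

We deduce Theorem \ref{thmMain} from one equation. Put $k=\overline{\F}_q$ and $L=k(T)$. After translating $T$, we may assume that $x=T$ and $y=(T-\rho)(T-\bar\rho)$, where $\bar\rho=\rho^q$. Put $\lambda=\rho/\bar\rho$, so that $\lambda\neq1$ and $\lambda^q=\lambda^{-1}$. Let $C_s\subset\P^1\times\P^1$ be the curve
\begin{equation}\label{eqC}
C_s:\quad s\,(w-1)(w-z^{q+1})=(w-z)(w-\lambda z^q).
\end{equation}

\begin{thm}\label{thmEq}
For a suitable labelling of the roots of $y$, there are isomorphisms over $L$
$$
X_0(xy)\cong C_{T/\bar\rho},\qquad X^{xy}\cong C_{(T-\rho)/(T-\bar\rho)}.
$$
\end{thm}

The proof is a calculation with $2\times2$ matrices, done for both curves at once. The six entries of the table then come from the degenerate fibers of \eqref{eqC}, and the change of variable explains why the two rows contain the same numbers. The relations in $\cC$ come from the four factors in \eqref{eqC}.

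The proof in \cite{Pa} treats each curve and each kind of place separately. For $X_0(xy)$ it uses roots of the Drinfeld discriminant function, Schweizer's determination of the hyperelliptic involution, integral models at $x$ and $y$, and a quotient of the Bruhat-Tits tree with its stabilizers. For $X^{xy}$ it uses Cherednik-Drinfeld uniformization, class number formulas and another quotient graph. Part (vi) uses in addition the Jacquet-Langlands correspondence, the isogeny theorem, and Schweizer's classification of elliptic curves of conductor $xy\infty$. None of these is needed here. Papikian and Wei \cite{PW} later extended (i) to any product of two distinct primes, again using the discriminant function. They also reduced the conjecture to two properties of Hecke modules, which they checked by computer in several cases with $q\leq7$.

Our method has several predecessors. The passage from Drinfeld modules to vector bundles is due to Drinfeld \cite{Dr77}, and Spiess \cite{Sp} used Morita equivalence to compare moduli of $\cD$-elliptic sheaves. Equations for moduli of shtukas on $\P^1$ were obtained from explicit matrices by de Frutos-Fern\'andez \cite{dF} and by Logan and Weinstein \cite{LW}. The ``coincidence maps'' of \cite{LW}, which relate different shtuka spaces with level of degree $4$, are the closest precedent for Theorem \ref{thmEq} that we know. Equation \eqref{eqC} is a Frobenius specialization of the Hecke correspondence for $\P^1$ with four marked points. That correspondence and its symmetries, of which Lemma \ref{lemHiggs} is one, are known; see \cite{Ko,dB,EFK}. Finally, as in \cite{Pa}, we bound $\cC$ from below by specialization, and we prove (vi) by gluing elliptic curves along their $2$-torsion, an idea from \cite{GoRo}.

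\section{Preliminaries}

In this section and in Section \ref{SecEq}, $K$ is a field containing $L$. We write $\theta\in K$ for the image of $T$, and keep the letter $T$ for the coordinate on $\P^1_K$.

\subsection{Parabolic bundles}
Let $S=\{x,\rho,\bar\rho,\infty\}\subset\P^1(k)$. A \textit{parabolic bundle} is a rank-$2$ vector bundle $N$ on $\P^1_K$ with a line $\ell_Q$ in its fiber at each $Q\in S$. Morphisms are required to map $\ell_Q$ into $\ell_Q$.

The sections with value in $\ell_Q$ at $Q$ form a subsheaf $N(-\half Q)$. It is again parabolic, its line at $Q$ being the image of $N(-Q)$. Iterating, we obtain the fractional twists $N(\delta)$ of \cite{YZ}, for divisors $\delta$ whose coefficients on $S$ lie in $\half\Z$. We have $\deg N(\delta)=\deg N+2\deg\delta$. An integral divisor of degree $0$ is principal, so twisting by it does not change the isomorphism class.

Let $\tw{N}$ be the pullback of $N$ by the $q$-th power map of $K$. This operation interchanges the marked points $\rho$ and $\bar\rho$. If $\deg\delta=\half$, a \textit{$\delta$-shtuka} is a parabolic bundle $N$ of degree $0$ with an injective morphism
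$$
\tau:\tw{N}\to N(\delta)
$$
whose cokernel is supported at $T=\theta$.

\subsection{Drinfeld modular curves}\label{ssDMC}
The complement $Y_0(xy)$ of the cusps classifies pairs $(\varphi,H)$. Here $\varphi_T=\theta+g\tau+\Delta\tau^2\in K\{\tau\}$ is a rank-$2$ Drinfeld module, and $H\cong\F_q[T]/(xy)$ is a submodule of its torsion, defined over $K$. The cusps are the poles of $j=g^{q+1}/\Delta$. The order of each pole is the width of the cusp, namely
\begin{equation}\label{eqWidth}
1,\ q,\ q^2,\ q^3\quad\text{at}\quad[\infty],\ [y],\ [x],\ [0].
\end{equation}

Let $T$ act on $M=K\{\tau\}$ by right multiplication by $\varphi_T$. Then $M$ is free over $K[T]$ with basis $1,\tau$. Giving $H$ is the same as giving the left ideal $M'$ of elements vanishing on $H$, that is, a $\tau$-stable $K[T]$-submodule with $M/M'\cong K[T]/(xy)$.

Let $N$ be the trivial bundle with basis $1,\tau$. Let $\ell_\infty$ be spanned by $1$, and let the other three lines be the images of $M'$. Since $\tau^2=\Delta^{-1}((T-\theta)\cdot1-g\tau)$, left multiplication by $\tau$ makes $N$ a $\half\infty$-shtuka.

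\subsection{Modular curves of $\cD$-elliptic sheaves}
Let $\cD$ be a sheaf of maximal orders on $\P^1_{\F_q}$ in the quaternion algebra $D$ ramified at $x$ and $y$. A \textit{$\cD$-elliptic sheaf} over $K$ \cite{LRS} is a chain $\cdots\subset\cE_i\subset\cE_{i+1}\subset\cdots$ of rank-$4$ bundles on $\P^1_K$ with a right action of $\cD$, with successive quotients of length $2$ and $\cE_{i+2}=\cE_i(\infty)$. It is equipped with compatible $\cD$-linear injections $\tw{\cE_i}\to\cE_{i+1}$ whose cokernels are supported at $T=\theta$. The curve $X^{xy}$ classifies these objects up to a shift of the index.

\begin{lem}\label{lemMorita}
For a suitable labelling of the roots of $y$, $\cD$-elliptic sheaves up to shift are equivalent to $\half(\infty+\rho-x)$-shtukas, compatibly with extension of $K$.
\end{lem}

\begin{proof}
We use the local structure of maximal and hereditary orders \cite{Re}. By Tsen's theorem, $D\otimes k=\mathrm{End}(W)$ for a $2$-dimensional $k(T)$-vector space $W$. The order $\cD_k=\cD\otimes k$ is an Iwahori order at $x,\rho,\bar\rho$ and is maximal elsewhere. Hence it is the sheaf of endomorphisms of a bundle $\Lambda\subset W$ with lines at these three points, and the $\cD_k$-stable lattices in $W$ are the twists $\Lambda(\varepsilon)$.

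For $v\in\{x,y\}$, the quotient of $\cD_v$ by its radical is the quadratic extension of the residue field of $v$. The simple $\cD_k$-modules over $v$ correspond to the $\F_q$-embeddings of this field into $k$. Therefore
\begin{itemize}
\item[$(*)$] there are two simple modules at each point over $v$, and Frobenius permutes all the simple modules over $v$ transitively.
\end{itemize}

Since $\tw{\Lambda}$ is also a $\cD_k$-lattice of rank $2$, we have $\tw{\Lambda}\cong\Lambda(\varepsilon)$ with $\deg\varepsilon=0$. By $(*)$, $\Lambda$ and $\tw{\Lambda}$ have different simple quotients at $x$, so $\varepsilon$ is non-integral at $x$. It is then non-integral at exactly one root of $y$, which we call $\rho$. Up to a principal divisor, $\varepsilon=\half(\rho-x)$.

Now let $(\cE_i)$ be a $\cD$-elliptic sheaf. As $\cD_K$ is hereditary, $\cE_i$ is locally projective. Near $x$ and $y$ we have $\tw{\cE_i}\cong\cE_i$, so by $(*)$ the two indecomposable projectives at each of the three points occur equally often. Thus $\cE_i$ is locally free of rank $1$ over $\cD_K$.

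Any two rank-$2$ bundles with lines at $x,\rho,\bar\rho$ are locally isomorphic. Hence $N\mapsto\sHom(\Lambda_K,N)$ is an equivalence from such bundles to locally free right $\cD_K$-modules of rank $1$. Under it, the chain $(\cE_i)$ corresponds to a chain $N(\frac i2\infty)$ with $N$ parabolic. The maps $\tw{\cE_i}\to\cE_{i+1}$ correspond to a morphism $(\tw{N})(-\varepsilon)\to N(\half\infty)$ with cokernel at $\theta$. A unique shift of the index makes $\deg N=0$.
\end{proof}

We use two general facts about the modular curves; see \cite{Dr74,GR,LRS} and \cite[Thm. 4.4.11]{BS}.
\begin{enumerate}
\item[(M1)] $Y_0(xy)$ and $X^{xy}$ are smooth, geometrically irreducible coarse moduli curves, and $X^{xy}$ is projective. Each is the quotient of a smooth fine moduli curve by a finite group. In particular, the generic point comes from an object defined over a separable extension of the function field.
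\item[(M2)] $X_0(xy)$ and $X^{xy}$ are Mumford curves over $F_\infty$, so their Jacobians have split toric reduction at $\infty$.
\end{enumerate}
The second fact is used only to descend the isogeny in (vi) from $L$ to $F$.

\section{A pencil of hyperelliptic curves}

We regard \eqref{eqC} as a pencil over $k$, with generic fiber $C$ over $k(s)$. Its fibers at $s=\infty$ and $s=0$ are $Z_1+Z_2$ and $Z_3+Z_4$, where
$$
Z_1:w=1,\qquad Z_2:w=z^{q+1},\qquad Z_3:w=z,\qquad Z_4:w=\lambda z^q.
$$
The base points, in the coordinates $(z,w)$, are
$$
P_0=(0,0),\qquad P_1=(1,1),\qquad P_\lambda=(\lambda,1),\qquad P_\infty=(\infty,\infty).
$$
More precisely, since $z^q-1=(z-1)^q$ and $\lambda z^q-1=\lambda(z-\lambda)^q$,
\begin{equation}\label{eqInt}
\begin{aligned}
Z_1\cdot Z_3&=P_1, &\qquad Z_2\cdot Z_3&=P_0+qP_1+P_\infty,\\
Z_1\cdot Z_4&=qP_\lambda, & Z_2\cdot Z_4&=qP_0+P_\lambda+qP_\infty.
\end{aligned}
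\end{equation}
Each base point gives a section of the pencil, hence a rational point of $C$.

Let $\pi$ be a uniformizer at a point of the $s$-line. A node of the fiber has \textit{thickness} $m$ if its completed local equation is $uv=\pi^m$. The minimal resolution replaces such a node by a chain of $m-1$ lines. A section through the node along which $\mathrm{ord}(u)=i$ meets the $i$-th line, counted from the branch $v=0$.

\begin{prop}\label{propFibers}
The fibers at $s=0,1,\lambda,\infty$ each consist of two projective lines crossing transversally at $q+1$ points. The nodes $P_0,P_\infty$ at $s=0$ and $P_1,P_\lambda$ at $s=\infty$ have thickness $q+1$. All other nodes have thickness $1$.

In the resolved fiber at $s=\infty$, the section $P_1$ meets the line of its chain adjacent to $Z_2$, and the section $P_\lambda$ meets the line of its chain adjacent to $Z_1$.
\end{prop}

\begin{proof}
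The curves $Z_1$ and $Z_2$ cross at the $q+1$ points with $z^{q+1}=1$. The base points among these are $P_1$ and $P_\lambda$. The curves $Z_3$ and $Z_4$ cross at $P_\infty$ and at the $q$ points with $\lambda z^q=z$. The base points among these are $P_0$ and $P_\infty$.

For the other two fibers, expand \eqref{eqC} as
\begin{equation}\label{eqExp}
(s-1)w^2-fw+(s-\lambda)z^{q+1}=0,\qquad f=sz^{q+1}-\lambda z^q-z+s.
\end{equation}
At $s=\lambda$ the components are $w=0$ and $w=f/(\lambda-1)$. At $s=1$ they are $w=\infty$ and $w=(1-\lambda)z^{q+1}/f$. In both cases they meet over the roots of $f$. These roots are simple, because a common zero of $f'=sz^q-1$ and $f-zf'=s-\lambda z^q$ would force $s^2=\lambda$. They are non-zero and finite, so none of these nodes is a base point.

Near any node the pencil has an equation $uv=\pi G(u,v)$, where $G=0$ defines another fiber. If the node is not a base point, then $G$ is a unit and the thickness is $1$. At a base point, \eqref{eqInt} shows that $G=0$ meets one branch, say $v=0$, with multiplicity $q$, and the other with multiplicity $1$. Hence $G=\alpha v+\beta u^q$ with units $\alpha,\beta\in k[[u,v]]$. In the coordinates
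$$
u_1=u-\alpha\pi,\qquad v_1=v-\beta\pi u_1^{q-1}
$$
the equation becomes $u_1v_1=\alpha^q\beta\pi^{q+1}$, since $u_1^q=u^q-\alpha^q\pi^q$. So the thickness is $q+1$.

Along the section $u=v=0$ we have $\mathrm{ord}(u_1)=1$, so it meets the line adjacent to $v=0$. By \eqref{eqInt}, this branch is $Z_2$ at $P_1$ and $Z_1$ at $P_\lambda$.
\end{proof}

In particular, the pencil is smooth over a punctured neighborhood of $s=\lambda$. Thus $C$ is a smooth curve of bidegree $(q+1,2)$, and so is geometrically irreducible of genus $q$.

We write $P\mapsto P'$ for the involution of the double cover $z:C\to\P^1$. In each of the four fibers above, both components map isomorphically to the $z$-line. The involution therefore interchanges them, fixes each node, and reverses each chain in the resolution.

\section{Equations of the modular curves}\label{SecEq}

We use the following coordinate $t$ on $\P^1_K$, whose values on $S$ are shown:
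\begin{equation}\label{eqCoord}
\begin{array}{|c|c|cccc|}
\hline
 & t & x & \rho & \bar\rho & \infty\\ \hline
X_0(xy) & T/\bar\rho & 0 & \lambda & 1 & \infty\\ \hline
X^{xy} & (T-\rho)/(T-\bar\rho) & \lambda & 0 & \infty & 1\\ \hline
\end{array}
\end{equation}
In both cases $S=\{Q_0,Q_1,Q_\lambda,Q_\infty\}$, where $Q_i$ is the point $t=i$. Put $s=t(\theta)$.

For $z\in K-\{0,1\}$, let $N_z$ be the bundle $\cO e_1\oplus\cO e_2$ whose lines at $Q_0,Q_1,Q_\lambda,Q_\infty$ are the kernels of the row vectors
$$
(1,0),\qquad(1,1),\qquad(1,z),\qquad(0,1).
$$
A trivial bundle with four distinct lines is isomorphic to $N_z$ for a unique $z$, their cross-ratio. The isomorphism is unique up to a scalar.

Frobenius interchanges $Q_1$ and $Q_\lambda$ in the case of $X_0(xy)$, and $Q_0$ and $Q_\infty$ in the case of $X^{xy}$. Either transposition inverts the cross-ratio, so in both cases
\begin{equation}\label{eqFrob}
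\tw{N_z}\cong N_{z^{-q}}.
\end{equation}
The corresponding basis of $\tw{N_z}$ is $(\tw{e_1},\,z^{-q}\cdot\tw{e_2})$ in the first case and $(\tw{e_2},\tw{e_1})$ in the second. The next lemma removes the remaining difference between the two moduli problems.

\begin{lem}\label{lemHiggs}
Assume $z\neq0,1,\lambda$. If $\eta$ has degree $0$ and is non-integral at all four points of $S$, then $N_z\cong N_z(\eta)$.
\end{lem}

\begin{proof}
Any two such divisors differ by a principal divisor, so we may take $\eta=\half(Q_0+Q_1+Q_\lambda-3Q_\infty)$. Put
$$
\Psi=\frac{(z-1)R_0}{t}-\frac{zR_1}{t-1}+\frac{R_z}{t-\lambda},\qquad R_m=\begin{pmatrix}m&m^2\\-1&-m\end{pmatrix}.
$$
The kernel and image of $R_m$ both equal the kernel of $(1,m)$. The value of $t\Psi$ at $Q_\infty$ is $(z^2-z)\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. So at every $Q\in S$ the leading coefficient of $\Psi$ has kernel and image $\ell_Q$. This means that $\Psi$ is a morphism $N_z\to N_z(\eta)$. It is injective, because
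$$
\det\Psi=-\frac{z(z-1)(z-\lambda)}{t(t-1)(t-\lambda)}.
$$
Both bundles have degree $0$, so $\Psi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmEq}]
Let $X$ be either curve over $L$. By $\S$\ref{ssDMC} and Lemma \ref{lemMorita}, an object over $K$ of its moduli problem gives a $\delta$-shtuka $(N,\tau)$, where $\delta=\half Q_\infty$ or $\delta=\half(Q_1+Q_0-Q_\lambda)$. Suppose that $N\cong N_z$ with $z\neq\lambda$. Then $N(\delta)\cong N_z(\half Q_\infty)$; in the second case this is Lemma \ref{lemHiggs} with $\eta=\half Q_\infty-\delta$. By \eqref{eqFrob}, $\tau$ becomes a morphism
$$
N_{z^{-q}}\to N_z(\half Q_\infty),
$$
well defined up to a scalar.

We list all such morphisms. The conditions at $Q_0$ and $Q_\infty$ say that the matrix has the form
$$
\begin{pmatrix}a&z^{-q}ct\\ b&z^{-q}d\end{pmatrix},\qquad a,b,c,d\in K.
$$
The conditions at $Q_1$ and $Q_\lambda$ are
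$$
c+d=z^q(a+b),\qquad \lambda c+zd=a+zb.
$$
Call the object \textit{general} if, in addition, $a+b\neq0$. Scale so that $a+b=1$, and put $w=a+zb$. Then
\begin{equation}\label{eqabcd}
a=\frac{z-w}{z-1},\qquad b=\frac{w-1}{z-1},\qquad c=\frac{z^{q+1}-w}{z-\lambda},\qquad d=\frac{w-\lambda z^q}{z-\lambda}.
\end{equation}
The determinant $z^{-q}(ad-bct)$ vanishes at $t=s$ exactly when $sbc=ad$. This is equation \eqref{eqC}.

Thus a general object over $K$ has isomorphism invariants $(z,w)\in C_s(K)$. They are compatible with extension of $K$. An object which becomes general over an extension of $K$ is already general over $K$.

Conversely, let $K_0=L(z,w)$ be the function field of $C_s$. Formulas \eqref{eqabcd} define a $\delta$-shtuka over $K_0$, with $bc\neq0$. It comes from a general object $\xi$ with invariants $(z,w)$. For $X^{xy}$ this is Lemma \ref{lemMorita}. For $X_0(xy)$ we have
$$
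\tau e_1=ae_1+be_2,\qquad\tau e_2=cte_1+de_2.
$$
The vectors $\tau^ie_1$ are triangular with respect to $e_1,e_2,te_1,te_2,\dots$, so they form a $K_0$-basis of $M=K_0[T]e_1\oplus K_0[T]e_2$. Hence $M=K_0\{\tau\}e_1$ is the module attached to
\begin{equation}\label{eqphi}
\varphi_T=\bar\rho\,c^{-1}(\tau-d)\,b^{-1}(\tau-a),
\end{equation}
whose constant term is $\bar\rho s=\theta$. The three finite lines define the submodule $M'$, and hence $H$.

Let $K_1\subset K_0$ be the residue field of the point of $X$ defined by $\xi$, and let $\Omega$ be an algebraic closure of $K_0$. An automorphism of $\Omega/K_1$ preserves the isomorphism class of $\xi_\Omega$, so it fixes $z$ and $w$. Therefore $K_0/K_1$ is purely inseparable, and $K_1$ is the function field of $X$. By (M1), $\xi_\Omega$ has a model over a separable extension of $K_1$ in $\Omega$. This extension contains the invariants $z$ and $w$, so $K_0=K_1$. The smooth projective curves $X$ and $C_s$ are therefore isomorphic.
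\end{proof}

\section{Cuspidal divisor group}

We identify $X_0(xy)_L$ with $C$ by Theorem \ref{thmEq}.

\begin{prop}\label{propCusps}
The cusps are $F$-rational, and
$$
[\infty]=P_\lambda',\qquad[0]=P_\lambda,\qquad[x]=P_1,\qquad[y]=P_1'.
$$
The group $\cC$ is generated by $c_x$ and $c_y$, and $(q+1)c_x=(q^2+1)c_y=0$.
\end{prop}

\begin{proof}
Put $B=P_0+P_\infty$. By \eqref{eqInt}, the curves $Z_i$ cut out the following divisors on $C$:
\begin{align*}
Z_1|_C&=P_1+qP_\lambda, & Z_2|_C&=(q+1)B+qP_1+P_\lambda,\\
Z_3|_C&=B+(q+1)P_1, & Z_4|_C&=qB+(q+1)P_\lambda.
\end{align*}
By \eqref{eqExp}, the lines $w=0$ and $w=\infty$ together cut out $(q+1)B$. Restricting principal divisors from $\P^1\times\P^1$, we get
\begin{align}
\mathrm{div}\,\frac{(w-1)(w-z^{q+1})}{w(z-\lambda)^{q+1}}&=(q+1)(P_1-P_\lambda'),\label{eqR1}\\
\mathrm{div}\,\frac{(z-w)^q}{(w-1)^{q-1}(w-\lambda z^q)}&=(q^2+1)(P_1-P_\lambda),\label{eqR2}\\
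\mathrm{div}\,\frac{z-\lambda}{z-1}&=P_\lambda+P_\lambda'-P_1-P_1'.\label{eqR3}
\end{align}

Expanding \eqref{eqphi} gives $j=\theta^q(1+h)^{q+1}/h$, where $h=a^q/(b^{q-1}d)$. By \eqref{eqabcd}, $h$ is the product of the functions in \eqref{eqR2} and \eqref{eqR3}. Hence
$$
\mathrm{div}(h)=q^2P_1+P_\lambda'-q^2P_\lambda-P_1',
$$
and the polar divisor of $j$ is $P_\lambda'+qP_1'+q^2P_1+q^3P_\lambda$. Comparison with \eqref{eqWidth} identifies the cusps. Since the four multiplicities are distinct, $\mathrm{Gal}(L/F)$ fixes each cusp.

By \eqref{eqR3}, $c_y$ is the class of $P_\lambda-P_1$, and the class of $[0]-[\infty]$ is $c_x+c_y$. The last two relations are now \eqref{eqR1} and \eqref{eqR2}.
\end{proof}

\section{Component groups}

We use Raynaud's theorem \cite[Thm. 9.6/1]{BLR}. Take a regular semi-stable model of a curve over a complete discrete valuation ring with algebraically closed residue field. The component group of the Jacobian is the group of degree-$0$ combinations of components of the special fiber, modulo the relations $\sum_{Y'}(Y\cdot Y')Y'=0$, one for each component $Y$. A divisor supported on rational points specializes by replacing each point with the component it meets. Since $L/F$ is unramified, we may compute over $L$.

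\begin{proof}[Proof of Theorem \ref{thmMain}(i)--(iv)]
Let $Z$ and $Z'$ be the two components of a fiber in Proposition \ref{propFibers}. At $s=1$ and $s=\lambda$ the model is regular, so the component group is cyclic of order $q+1$, generated by $Z'-Z$.

At $s=0$ and $s=\infty$, the curves $Z$ and $Z'$ meet in $q-1$ points of the resolution. They are also joined by two chains $U_1,\dots,U_q$ and $V_1,\dots,V_q$, which we number starting from $Z$. Put $e=U_1-Z$ and $e'=V_1-Z$. The relations at the $U_i$ and $V_i$ say that
$$
U_i-Z=ie,\qquad V_i-Z=ie',\qquad Z'-Z=(q+1)e=(q+1)e'.
$$
The relation at $Z$ is $e+e'+(q-1)(Z'-Z)=0$, that is, $e'=-q^2e$. The relation at $Z'$ follows from the others. So the group is cyclic of order $(q^2+1)(q+1)$, generated by $e$. In view of \eqref{eqCoord}, this proves (ii) for both Jacobians.

We now specialize $c_x=P_1-P_\lambda'$ and $c_y=P_1'-P_\lambda'$. Recall that the involution interchanges $Z$ and $Z'$ and reverses the chains.

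At $x$ we have $s=0$. The points $P_1,P_\lambda'$ reduce to smooth points on $Z=Z_3$, and $P_1',P_\lambda$ to smooth points on $Z'=Z_4$. Hence
$$
\phi_x(c_x)=0,\qquad\phi_x(c_y)=(q+1)e.
$$

At $y$ we take $s=\lambda$. Let $Z$ be the component $w=0$. Then $P_1,P_\lambda$ meet $Z'$, and $P_1',P_\lambda'$ meet $Z$. Hence
$$
\phi_y(c_x)=Z'-Z,\qquad\phi_y(c_y)=0.
$$

At $\infty$ we have $s=\infty$. Let $Z=Z_2$, and let $(U_i)$ be the chain over $P_\lambda$. By Proposition \ref{propFibers}, the points $P_\lambda',P_1,P_1'$ meet $U_1,V_1,V_q$ respectively. Hence
$$
\phi_\infty(c_x)=e'-e=-(q^2+1)e,\qquad\phi_\infty(c_y)=qe'-e=q(q+1)e.
$$

If $mc_x+nc_y=0$, then applying $\phi_y$ and $\phi_x$ shows that $q+1$ divides $m$ and $q^2+1$ divides $n$. With Proposition \ref{propCusps}, this proves (i). The formulas then give (iv) and the statements about $\phi_x$ and $\phi_y$ in (iii). Finally, the image of $\phi_\infty$ has index $\gcd(q^2+1,q+1)=\gcd(2,q+1)$. This is also the order of its kernel, because $\#\cC=\#\Phi_\infty$.
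\end{proof}

\section{Jacquet-Langlands isogeny}

\begin{proof}[Proof of Theorem \ref{thmMain}(v)]
Let $K$ be the completion of $L$ at a place over $v\in\{x,y,\infty\}$, with valuation ring $\cO$. By Proposition \ref{propFibers}, $J=J_0(xy)$ has toric reduction. It therefore has an analytic uniformization $J=\cT/Y$, where $\cT$ is a split torus and $Y$ is a lattice, and $\Phi_v$ is the cokernel of the valuation map from $Y$ to the cocharacter group of $\cT$ \cite{BX}.

If $v=x$ or $\infty$, then by (iv) the preimage $Y'$ of $\cC_0$ in $\cT(K)$ is again a lattice, and $J/\cC_0=\cT/Y'$. So the order of the component group is divided by $q^2+1$. If $v=y$, then by (iii) $\cC_0$ lifts isomorphically to a subgroup of $\cT(\cO)$, and $J/\cC_0=(\cT/\cC_0)/Y$. The cocharacter group grows by index $q^2+1$, so the order is multiplied by $q^2+1$. Now compare with (ii).
\end{proof}

For the rest of the paper $q=2$. Then $\rho$ is a primitive cube root of unity and $\lambda=\bar\rho=\rho^2$. Write $s=\rho r$, and put $n=r+1$ and $m=r^2+r+1$. Consider the elliptic curves
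\begin{align*}
E_1&:\ Y^2+nXY+rmY=X^3, & \Delta&=r^3m^3,\\
E_2&:\ Y^2+nXY+r^2Y=X^3+rX^2, & \Delta&=r^5m,\\
E_3&:\ Y^2+nXY+r^2Y=X^3+rX^2+n^2rX+n^4r+nr^3, & \Delta&=rm^5,
\end{align*}
where $\Delta$ now denotes the discriminant. Each has $j$-invariant $n^{12}/\Delta$. Each is semi-stable at every place of $k(r)$, since $n$ and $\Delta$, as forms of degrees $1$ and $12$, have no common zero on $\P^1$.

The point $(0,0)$ of $E_2$ generates a group $G$ of order $5$, whose non-zero points are those with $X\in\{0,r\}$. V\'elu's formulas \cite{Ve} give $E_2/G=E_3$.

\begin{lem}\label{lemGlue}
There is an isogeny $\psi:E_1\times E_2\to\mathrm{Jac}(C)$ over $k(r)$ whose kernel is the graph of the unique isomorphism of group schemes $E_1[2]\cong E_2[2]$. The group $\psi(0\times G)$ is generated by the class of $P_\lambda-P_1$.
\end{lem}

\begin{proof}
In \eqref{eqExp} put $z=\rho\zeta$, so that $f=\rho(\zeta+1)(r\zeta^2+n\zeta+r)$. Put
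$$
u=\frac{(s+1)w}{f},\qquad v=\frac1{\zeta+1},\qquad\xi=\frac{\zeta}{(\zeta+1)^2}.
$$
The function field of $C$ is generated by $u$ and $v$, and
$$
u^2+u=\frac{m\xi^3}{(n\xi+r)^2},\qquad v^2+v=\xi.
$$
So $C$ is a biquadratic cover of the $\xi$-line. The subfields generated over $k(r,\xi)$ by $u$ and by $u+v$ give maps $\pi_i:C\to E_i$ of degree $2$:
$$
\pi_1=\big(m\xi,\ m(n\xi+r)u\big),\qquad\pi_2=\big(r\xi,\ r(n\xi+r)(u+v)+r^2\xi\big).
$$

Let $\psi=\pi_1^*+\pi_2^*$, with dual $\hat\psi=(\pi_{1*},\pi_{2*})$. The maps $\pi_{2*}\pi_1^*$ and $\pi_{1*}\pi_2^*$ vanish, since they factor through the Jacobian of the $\xi$-line. Hence $\hat\psi\psi=2$, so $\ker\psi$ has order $4$ and is killed by $2$.

Each $\pi_i^*$ is a closed immersion. Otherwise $\pi_i$ would factor through an isogeny of degree $2$, and $C$ would have genus $1$. Thus $\ker\psi$ meets both factors trivially, and is the graph of an isomorphism $E_1[2]\cong E_2[2]$. This isomorphism is unique: the curves are ordinary, so over an algebraic closure $E_i[2]\cong\mu_2\times\Z/2\Z$, which has no non-trivial automorphism.

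At both $P_1$ and $P_\lambda$ we have $\zeta^2+\zeta+1=0$, hence $\xi=1$, $f=\rho$ and $u=(s+1)/\rho$. So these two points have the same image in $E_1$, and their images in $E_2$ lie in $G$. Since $\psi\hat\psi=2$, the class of $2(P_\lambda-P_1)$ lies in $\psi(0\times G)$. The class of $P_\lambda-P_1$ has order $5$ by Theorem \ref{thmMain}(i), so it generates this group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}(vi)]
By Theorem \ref{thmEq}, $X_0(xy)$ is given by $r=T$, and $X^{xy}$ by
$$
r=\frac{\bar\rho\,(T+\rho)}{T+\bar\rho},\qquad\text{for which}\qquad n=\frac{\rho\,(T+1)}{T+\bar\rho},\qquad m=\frac{\bar\rho\,T}{(T+\bar\rho)^2}.
$$
Write $E_i$ for the curves with the first value of $r$, and $E_i^\dagger$ for those with the second. Substitution gives
$$
j(E_1^\dagger)=\frac{(T+1)^{12}}{T^3y^3}=j(E_1),\qquad j(E_2^\dagger)=\frac{(T+1)^{12}}{Ty^5}=j(E_3).
$$
In characteristic $2$, elliptic curves with the same non-zero $j$-invariant are quadratic twists of each other. If both are everywhere semi-stable, the twisting character is everywhere unramified, and hence trivial over $L=k(T)$. Therefore $E_1^\dagger\cong E_1$ and $E_2^\dagger\cong E_2/G$.

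We obtain an isogeny $E_1\times E_2\to E_1^\dagger\times E_2^\dagger$ with kernel $0\times G$. It is an isomorphism on the $2$-torsion of each factor. By the uniqueness in Lemma \ref{lemGlue}, it carries the kernel of $\psi$ onto the corresponding kernel for $X^{xy}$. So it descends to an isogeny
$$
\gamma:J_0(xy)_L\to J^{xy}_L
$$
with kernel $\psi(0\times G)=\langle c_y\rangle=\cC_0$.

It remains to descend $\gamma$ to $F$. A homomorphism between abelian varieties with toric reduction is determined by the induced map on the character groups of the reductions. The group $\mathrm{Gal}(L/F)$ is its own decomposition group at $\infty$, and by (M2) it acts trivially on both character groups there. Hence it fixes $\gamma$, and $\gamma$ is defined over $F$.
\end{proof}

\end{document}
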